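\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\CC}{\mathrm{CC}}

\title{Unbiased Distances Between Clusterings:\\ How Much Monotonicity Can Be Kept}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index for comparing clusterings should ideally be a distance, be monotone, and have a constant baseline. G\"osgens, Tikhonov and Prokhorenkova gave a monotone distance whose baseline is only asymptotically constant, and announced that no pair-counting index has all three properties. We determine the exact extent of this conflict for arbitrary indices. First, we show that a simple pair-counting index is a distance with an exactly constant baseline. It never penalizes an improvement of the candidate clustering, and it rewards every improvement that shares an intra-cluster pair with the reference. Second, we prove that no index of any kind has all three properties on $n\ge4$ elements. The obstruction is an explicit family of comparisons in which the reference has $n-1$ clusters. Third, we prove that there is no other obstruction: for every $n$, we construct a distance with a constant baseline that ties on this family and satisfies every other monotonicity inequality strictly.
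\end{abstract}

\section{Introduction}

A \emph{cluster similarity index} scores a candidate partition of a dataset against a reference partition. Different indices can rank the same candidates differently, so one needs grounds for choosing among them. \citet{GTP} proposed to base this choice on formal properties, three of which concern us here. The \emph{distance} property asks for the triangle inequality. \emph{Monotonicity} asks that correcting errors improves the score. \emph{Constant baseline} asks that the expected score of a random candidate is the same for all cluster sizes.

None of the indices that they examine is a distance with a constant baseline. The closest is their Correlation Distance, which has all their other properties and an asymptotically constant baseline. They had conjectured that the two properties exclude each other, and in support they announce that no \emph{monotone pair-counting} index has both. This leaves two questions. Can an index that is not pair-counting have all three properties? If not, how much has to be given up?

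We answer both questions. Our contributions are as follows.
\begin{itemize}
\item We prove that the chance-corrected Braun-Blanquet coefficient gives a distance with an exactly constant baseline (Theorem~\ref{thm:distance}). So the conjecture is false without the monotonicity assumption. This distance violates monotonicity only by ties, and only between candidates that share no intra-cluster pair with the reference (Theorem~\ref{thm:ties}).
\item We extend the impossibility theorem to all indices and all $n\ge4$, and we prove a matching existence theorem (Theorem~\ref{thm:main}). Together they identify exactly which monotonicity inequalities must become ties. The defect can instead be moved to the baseline or to the triangle inequality and made arbitrarily small (Corollary~\ref{cor:move}).
\item We show that pair-counting indices cannot reach this optimum. We also show that a scale-invariant pair-counting distance with a constant baseline cannot satisfy even the non-strict form of strong monotonicity (Theorem~\ref{thm:pair}).
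\end{itemize}

\paragraph{Comparison with prior work}
The closest result is Theorem~1 of \citet{GZTP}: no binary classification measure is a monotone distance with a constant baseline. Their proof compares labelings with one and two positives, and it carries over to pair-counting indices. Our impossibility proof uses their configuration and adds a summation that removes every assumption on the form of the index. The existence results are our main novelty. \citet{GZTP} report knowing no other distance that approximates a constant baseline as well as Correlation Distance, whereas our baseline is exact.

The coefficient in Theorem~\ref{thm:distance} is not itself new, since it is one of the two adjusted Wallace coefficients of \citet{Severiano}. To our knowledge, it has not been noticed that a suitable rule for choosing between the two gives a metric. Appendix~\ref{apx:related} discusses other related work.

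\section{Cluster Similarity Indices}

We cluster $n\ge3$ elements, which form $N=\binom n2$ pairs. We identify a clustering $A$ with \emph{the set of its intra-cluster pairs}, and all set operations refer to these sets. Let $m_A=|A|$ and let $k_A$ be the number of clusters. We call $A$ \emph{nontrivial} if $1<k_A<n$, or equivalently $0<m_A<N$. All indices are written as dissimilarities $d(A,B)$, so lower values are better.

Let $S(A)$ be the multiset of cluster sizes of $A$, and let $\mathcal C(s)$ be the uniform distribution over clusterings with sizes $s$. A random $B\sim\mathcal C(s)$ contains each pair with probability $m_B/N$, so
\begin{equation}\label{eq:mean}
\E_{B\sim\mathcal C(s)}|A\cap B|=m_Am_B/N.
\end{equation}
We will also use the following fact.

\begin{lemma}\label{lem:cover}
If $A,B$ are clusterings and $A\cup B$ contains all pairs, then $k_A=1$ or $k_B=1$.
\end{lemma}
\begin{proof}
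If $k_A>1$, the pairs outside $A$ form a connected graph on all $n$ elements. They all lie in $B$, so $k_B=1$.
\end{proof}

\paragraph{Pair-counting indices} are the functions $d(N_{11},N_{10},N_{01},N_{00})$ of
\[
N_{11}=|A\cap B|,\quad N_{10}=|A\setminus B|,\quad N_{01}=|B\setminus A|,\quad N_{00}=N-|A\cup B|.
\]
Such an index is \emph{scale-invariant} if it depends only on the proportions $N_{ij}/N$; we do not require continuity. Examples come from Adjusted Rand (AR), the Pearson correlation $\CC$ of the indicator vectors of $A$ and $B$, and Correlation Distance $\CD=\frac1\pi\arccos\CC$.

\paragraph{The adjusted Braun-Blanquet distance} is defined by $\delta(A,A)=0$ and, for $A\ne B$,
\begin{equation}\label{eq:delta}
\delta(A,B)=\frac{N\max\{N_{10},N_{01}\}}{\max\{m_A,m_B\}\,(N-\min\{m_A,m_B\})}
=1-\frac{NN_{11}-m_Am_B}{\max\{m_A,m_B\}\,(N-\min\{m_A,m_B\})}.
\end{equation}
The denominator is positive when $A\neq B$, and the formula also holds when $A=B$ is nontrivial. The similarity $1-\delta$ is the coefficient $N_{11}/\max\{m_A,m_B\}$ after the usual correction for chance. It equals AR when $m_A=m_B$. Note that $\delta$ is defined for arbitrary sets of pairs, whether or not they are clusterings.

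\section{Motivating Examples}

Correlation Distance can have a bias of order $1/n$. Let $A$ have sizes $[n-1,1]$ and let $B$ be random with the same sizes. With probability $1/n$ we have $B=A$, and otherwise $\CC(A,B)=-1/(n-1)$. Hence
\[
\E[\CD(A,B)]=\frac{n-1}{\pi n}\arccos\Big(\frac{-1}{n-1}\Big)=\frac12-\Big(\frac12-\frac1\pi\Big)\frac1n+O(n^{-2}).
\]

Adjusted Rand has no bias, but it violates the triangle inequality. Following \citet{GTP}, take $n=4$, the pairs $f=\{1,2\}$ and $g=\{3,4\}$, and the clusterings $A=\{f\}$, $B=\{f,g\}$, $C=\{g\}$. For $d=1-\mathrm{AR}$ we get $d(A,C)=6/5$ and $d(A,B)=d(B,C)=3/7$. With $\delta$, the long side is still $6/5$ and each short side is $3/5$, so the inequality holds with equality. We will see that this equality is forced.

\section{Analysis of Unbiased Distances}

We take the properties of \citet{GTP} in turn. Table~\ref{tab:properties} summarizes the results.

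\begin{table}[t]
\centering
\caption{Properties of indices. The first three rows are from \citet{GTP}. The indices $\delta^*$ and $\delta_\eta$ are introduced in Sections~\ref{sec:mon} and~\ref{sec:rest}.}
\label{tab:properties}
\medskip
\small
\begin{tabular}{lccccc}
\toprule
&Pair-counting&Distance&Const.\ baseline&Monotonicity&Strong monotonicity\\
\midrule
AR&yes&no&yes&yes&no\\
CC&yes&no&yes&yes&yes\\
CD&yes&yes&asymptotic&yes&yes\\
\midrule
$\delta$&yes&yes&yes&ties only if $N_{11}=0$&where $\CC\ge0$\\
$\delta_\eta$&yes&yes&error at most $\eta$&yes&where $\CC\ge0$\\
$\delta^*$&no&yes&yes&only forced ties&not applicable\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Distance and Constant Baseline}

An index is a \emph{distance} if it is a metric on the clusterings of $n$ elements.

\begin{definition}
An index $d$ has \emph{constant baseline} $c$ if $\E_{B\sim\mathcal C(s)}[d(A,B)]=c$ for every nontrivial $A$ and all cluster sizes $s$.
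\end{definition}

The constant does not depend on $n$. For a distance it is positive, so we may rescale it to $1$. The next theorem also records when the triangle inequality can be tight, which we need later.

\begin{theorem}\label{thm:distance}
The index $\delta$ is a distance with constant baseline $1$. If $A,B,C$ are distinct clusterings with $\delta(A,C)=\delta(A,B)+\delta(B,C)$, then one of the following holds:
\begin{itemize}
\item[\textup{(T1)}] $m_A=m_C=m_B$;
\item[\textup{(T2)}] $m_A=m_C<m_B$, $A\cap C=\emptyset$ and $B\subseteq A\cup C$.
\end{itemize}
\end{theorem}

\begin{proof}
The baseline follows from \eqref{eq:mean} and the second expression in \eqref{eq:delta}. The first expression shows that $\delta$ is symmetric and is positive on distinct sets. It also shows that $\delta$ is unchanged when both sets are replaced by their complements.

We prove the triangle inequality for any three distinct sets of pairs $A,B,C$, of sizes $a,b,c$. By symmetry, assume $a\le c$. Put $w=|C\setminus A|$, so that
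\[
\delta(A,C)=\frac{Nw}{c(N-a)},\qquad w\le|B\setminus A|+|C\setminus B|.
\]

\emph{Case 1: $a\le b\le c$.} Both $|B\setminus A|$ and $|C\setminus B|$ are positive, and
\[
\delta(A,B)+\delta(B,C)=\frac{N|B\setminus A|}{b(N-a)}+\frac{N|C\setminus B|}{c(N-b)}
\ge\frac{N(|B\setminus A|+|C\setminus B|)}{c(N-a)}\ge\delta(A,C).
\]
Equality in the first step forces $a=b=c$, which is (T1).

\emph{Case 2: $b>c$.} Here $|B\setminus C|=|C\setminus B|+b-c>0$, so
\begin{align*}
\delta(A,B)+\delta(B,C)&=\frac{N|B\setminus A|}{b(N-a)}+\frac{N|B\setminus C|}{b(N-c)}
\ge\frac N{N-a}\cdot\frac{|B\setminus A|+|C\setminus B|+b-c}{b}\\
&\ge\frac N{N-a}\cdot\frac{w+b-c}{b}\ge\frac N{N-a}\cdot\frac wc=\delta(A,C).
\end{align*}
The last inequality holds because $\frac{w+b-c}b-\frac wc=\frac{(b-c)(c-w)}{bc}$. Equality in the first inequality forces $a=c$. Equality in the last forces $w=c$, that is, $A\cap C=\emptyset$. In that case $|B\setminus A|+|C\setminus B|=c+|B\setminus(A\cup C)|$, so equality in the middle forces $B\subseteq A\cup C$. This is (T2).

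\emph{Case 3: $b<a$.} Apply Case 2 to the complements of $C,B,A$. This gives the inequality. Equality would force $a=c$ and that $A\cup C$ contains all pairs. For clusterings, Lemma~\ref{lem:cover} would then give $a=c=N$, contradicting $A\ne C$.
\end{proof}

\subsection{Monotonicity}\label{sec:mon}

A clustering $B'\ne B$ is an \emph{$A$-consistent improvement} of $B$ if $A\triangle B'\subseteq A\triangle B$. In words, it corrects some pairs and spoils none. We treat each inequality required by monotonicity separately.

\begin{definition}
A \emph{test} is a triplet of clusterings $(A,B,B')$ in which $A$ is nontrivial and $B'$ is an $A$-consistent improvement of $B$. A symmetric index $d$ \emph{passes}, \emph{ties} or \emph{reverses} the test if $d(A,B)-d(A,B')$ is positive, zero or negative, respectively. It is \emph{monotone} if it passes every test, and \emph{weakly monotone} if it reverses none.
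\end{definition}

\begin{theorem}\label{thm:ties}
The distance $\delta$ is weakly monotone. It ties a test $(A,B,B')$ if and only if $A\cap B'=\emptyset$ and $m_{B'}\ge m_A$.
\end{theorem}

The proof is in Appendix~\ref{apx:ties}. In a tied test, neither candidate has found any intra-cluster pair of the reference, and both score worse than the baseline.

We now ask which ties are unavoidable. Call two pairs \emph{disjoint} if they have no element in common. A single pair $\{e\}$ is always a clustering, and two pairs $\{f,g\}$ form a clustering exactly when they are disjoint.

\begin{definition}
A test is \emph{exceptional} if it has the form $(\{e\},\{f,g\},\{f\})$, where $f,g$ are disjoint pairs and $e\notin\{f,g\}$.
\end{definition}

Exceptional tests exist exactly when $n\ge4$, and their reference has $n-1$ clusters. The following is our main result.

\begin{theorem}\label{thm:main}
Let $n\ge3$.
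\begin{itemize}
\item[\textup{(i)}] Every distance with a constant baseline either reverses some exceptional test or ties all of them.
\item[\textup{(ii)}] There is a distance $\delta^*$ with constant baseline $1$ that ties the exceptional tests and passes all other tests.
\end{itemize}
In particular, a monotone distance with a constant baseline exists if and only if $n=3$. If monotonicity is required only for references with $1<k_A<n-1$, then one exists for every $n$.
\end{theorem}

Part (i) does not assume that the index is pair-counting, or even that it is invariant under relabeling the elements.

\begin{proof}[Proof of \textup{(i)}]
Assume $n\ge4$, and write $e$ for $\{e\}$ and $fg$ for $\{f,g\}$. Let $P$ be the set of ordered couples $(f,g)$ of disjoint pairs. If $(f,g)$ is uniform on $P$, then each of the clusterings $f$ and $fg$ is uniform among those with its cluster sizes. The constant baseline therefore gives, for each pair $e$,
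\[
\sum_{(f,g)\in P}\big[d(e,fg)-d(e,f)\big]=0.
\]
Sum this over $e$ and separate the terms with $e=f$ or $e=g$:
\[
\sum_{(f,g)\in P}\ \sum_{e\notin\{f,g\}}\big[d(e,fg)-d(e,f)\big]
=-\sum_{(f,g)\in P}\big[d(f,fg)+d(g,fg)-d(f,g)\big].
\]
By the triangle inequality, the right side is at most zero. The left side has one term for each exceptional test. So either some term is negative or all terms are zero.
\end{proof}

For part (ii), we break the ties of $\delta$ with a second unbiased index. Let $M_A$ be the number of clusterings with sizes $S(A)$. Define a symmetric function $Q$ by $Q(A,A)=0$ and, for $A\ne B$ with $m_A\le m_B$,
\begin{equation}\label{eq:Q}
Q(A,B)=\begin{cases}
1+\dfrac{m_Am_B-NN_{11}}{2m_A(N-m_A)}&\text{if }0<m_A<m_B,\\[3mm]
\dfrac{M_A}{M_A-1}&\text{if }S(A)=S(B),\\[3mm]
1&\text{otherwise.}
\end{cases}
\end{equation}
In Appendix~\ref{apx:main} we prove that (ii) holds for
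\begin{equation}\label{eq:star}
\delta^*=\frac{\delta+\varepsilon Q}{1+\varepsilon},\qquad\varepsilon=\frac1{2N^6}.
\end{equation}
This index depends only on $N_{11}$ and the cluster sizes.

The same construction shows that the defect can be assigned to either of the other two properties. The proof is in Appendix~\ref{apx:move}.

\begin{corollary}\label{cor:move}
For every $n\ge4$ and $\eta>0$, the following indices exist.
\begin{itemize}
\item[\textup{(a)}] A monotone distance whose baseline is exactly $1$, except when the reference and the candidate both have $n-1$ clusters. There the baseline is within $\eta$ of $1$.
\item[\textup{(b)}] A monotone index with constant baseline $1$ that satisfies all distance axioms, except the triangle inequality on the triplets $(\{f\},\{f,g\},\{g\})$. There it fails by at most $\eta$.
\end{itemize}
\end{corollary}

\subsection{Strong Monotonicity}

A pair-counting index $d$ is \emph{strongly monotone} if it strictly decreases in $N_{11}$ and $N_{00}$ when $N_{10}+N_{01}>0$, and strictly increases in $N_{10}$ and $N_{01}$ when $N_{11}+N_{00}>0$. Unlike monotonicity, this compares different values of $N$.

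In Appendix~\ref{apx:strong} we check that $\delta$ is strongly monotone on the region where $0<m_A,m_B<N$ and $\CC\ge0$. These are the candidates that are no worse than chance. The next theorem shows that some restriction of this kind is necessary. It also explains why $\delta^*$ is not pair-counting.

\begin{theorem}\label{thm:pair}
Let $d$ be a pair-counting distance with constant baseline $1$.
\begin{itemize}
\item[\textup{(i)}] For every $n\ge6$, it ties or reverses some test that is not exceptional.
\item[\textup{(ii)}] If $d$ is scale-invariant, then $d(0,3,6,12)\le\frac76<\frac65=d(0,3,3,12)$. So $d$ is not even nondecreasing in $N_{01}$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{apx:pair}. It needs no smoothness assumption. Different cluster sizes can give the same number of intra-cluster pairs, and this forces $d$ to be affine in $N_{11}$ at the relevant values of $m_A$ and $m_B$.

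\subsection{Remaining Properties}\label{sec:rest}

\citet{GTP} list five more properties for pair-counting indices. \emph{Symmetry} and \emph{maximal agreement} hold for every distance. \emph{Linear complexity} holds because the pair-counts can be computed in time $O(n)$. \emph{Asymptotic constant baseline} asks for a constant value at $N_{11}=m_Am_B/N$ when $0<m_A,m_B<N$, and $\delta$ has it by \eqref{eq:delta}.

\emph{Minimal agreement} asks that $d$ attain a fixed largest value exactly when $N_{11}=N_{00}=0$. This can be arranged by a convention, at the cost of continuity. Let $\tilde\delta=2$ when $N_{11}=N_{00}=0$, and let $\tilde\delta=\delta$ otherwise. All other values are below $2$ (Appendix~\ref{apx:strong}). By Lemma~\ref{lem:cover}, the convention changes only the distance between the two trivial clusterings, which it raises from $1$ to $2$. Each of these is at distance $1$ from every nontrivial clustering. Hence $\tilde\delta$ is still a distance, with the same baseline and the same outcome on every test.

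\citet{GTP} prove that $\CC$ has all nine properties except distance, and that $\CD$ has all except constant baseline. The index $\tilde\delta$ has all except the two forms of monotonicity. Since strong monotonicity implies monotonicity, Theorem~\ref{thm:main}(i) completes the classification.

\begin{corollary}
A subset of these nine properties is satisfied by some pair-counting index if and only if it omits distance, omits constant baseline, or omits both forms of monotonicity.
\end{corollary}

Finally, for $0<\eta<1$, let
\[
\delta_\eta=(1-\eta)\tilde\delta+2\eta\,\CD.
\]
This is a positive combination of a weakly monotone distance and a monotone one, so it is a monotone distance. It inherits the five properties above, and it is strongly monotone where $\CC\ge0$. Its expected value differs from $1$ by exactly $\eta\,|\E[2\CD]-1|$, which is at most $\eta$ for all $n$.

\section{Discussion and Conclusion}

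Distance, monotonicity and constant baseline are incompatible for every kind of index once $n\ge4$. However, the conflict disappears when ties are allowed on the exceptional tests, whose reference joins just two elements.

When an unbiased metric is needed, $\delta$ is a natural choice. It is as cheap to compute as AR, and its ties involve only candidates that have recovered nothing. If these ties matter, $\delta_\eta$ removes them with an arbitrarily small bias. The index $\delta^*$ marks the exact limit of what is possible, but it breaks ties by margins too small to be of practical use.

The results on $\delta$ also apply to binary classification. The proofs of the triangle inequality and of weak monotonicity work for arbitrary subsets of an $N$-element set, and \eqref{eq:mean} holds for a uniformly random subset of a given size. So the impossibility theorem of \citet{GZTP} fails if its strict monotonicity is replaced by weak monotonicity.

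Two questions about strong monotonicity remain open. We do not know whether a pair-counting distance with a constant baseline can satisfy its non-strict form when scale invariance is dropped. We also do not know how fast the bias of a strongly monotone distance can decay with $n$.

\appendix

\section{Further Related Work}\label{apx:related}

Correction for chance subtracts the expected value of an index and renormalizes. \citet{HA} applied it to the Rand index. \citet{Albatineh} and \citet{Warrens} study it for families of coefficients, and \citet{Lippitt} treat general null models and normalizations.

Dividing by a maximum is a familiar way to obtain a normalized metric, as in the normalized information distance of \citet{Li}. Its analogue for sets, $\max\{N_{10},N_{01}\}/\max\{m_A,m_B\}$, is known to be a metric; see \citet{KH}. This is the uncorrected version of $\delta$, and our division into cases by size follows the usual proofs for such metrics. Correction for chance need not preserve the triangle inequality. \citet{Vinh} show that mutual information normalized by the maximum entropy gives a metric, while its adjusted version does not.

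\citet{Meila} proves a different impossibility theorem for comparing clusterings. Its axioms concern additivity and boundedness and do not involve a baseline.

\section{Checking Properties for $\delta$}

\subsection{Proof of Theorem~\ref{thm:ties}}\label{apx:ties}

Fix a test $(A,B,B')$ and put $a=m_A$, so $0<a<N$. Pass from $B$ to $B'$ one pair at a time; the intermediate sets need not be clusterings. There are two kinds of step. An \emph{insertion} of a pair of $A$ raises $N_{11}$ and lowers $N_{10}$ by one. A \emph{deletion} of a pair outside $A$ raises $N_{00}$ and lowers $N_{01}$ by one. For a set $X$, formula \eqref{eq:delta} reads
\[
\delta(A,X)=\frac N{N-a}\cdot\frac{N_{01}}{N_{01}+N_{11}}\quad\text{if }|X|\ge a,
\qquad
\delta(A,X)=\frac Na\cdot\frac{N_{10}}{N_{10}+N_{00}}\quad\text{if }|X|\le a.
\]
Each step changes $|X|$ by one, so the sizes before and after it are both at least $a$ or both at most $a$. Before each step we have $N_{10}+N_{01}>0$.

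Suppose both sizes are at least $a$. Then $N_{01}\ge N_{10}$, so $N_{01}>0$ before the step. An insertion strictly lowers $\delta$. A deletion strictly lowers $\delta$ if $N_{11}>0$, and leaves it unchanged if $N_{11}=0$.

Suppose both sizes are at most $a$. Then $N_{10}>0$ before the step. A deletion strictly lowers $\delta$. An insertion strictly lowers $\delta$ if $N_{00}>0$, and leaves it unchanged if $N_{00}=0$.

This proves weak monotonicity. If any insertion occurs, then $A\not\subseteq B$ and so $k_B>1$. Lemma~\ref{lem:cover} then gives $N_{00}>0$ at the start, and $N_{00}$ never decreases. Thus every insertion strictly lowers $\delta$. The test is therefore tied exactly when every step is a deletion with $N_{11}=0$ between sets of size at least $a$. This is equivalent to $A\cap B'=\emptyset$ and $m_{B'}\ge a$. \qed

\subsection{Strong Monotonicity and Range}\label{apx:strong}

Write $\alpha=N_{11}$, $\beta=N_{00}$, $y=\max\{N_{10},N_{01}\}$ and $z=\min\{N_{10},N_{01}\}$. With $H=(\alpha+y)(\beta+y)$, formula \eqref{eq:delta} becomes
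\[
V:=1-\delta=\frac{\alpha\beta-yz}{H}.
\]
If $y>0$ and $\alpha+\beta>0$, then $\delta\le1+y^2/H<2$. If $y=0$, then $\delta=0$.

Now suppose $0<m_A,m_B<N$ and $\CC\ge0$. This means $\alpha+z>0$, $\beta+z>0$ and $\alpha\beta\ge yz$. Equivalently, $\alpha,\beta>0$ and $\alpha\beta\ge yz$. This region is closed under raising $N_{11},N_{00}$ and lowering $N_{10},N_{01}$. On it, $V$ is continuous, and for $y>0$ we have
\[
\frac{\partial V}{\partial\alpha}=\frac{y(\beta+z)}{(\alpha+y)H}>0,\qquad
\frac{\partial V}{\partial z}=-\frac yH<0,\qquad
\frac{\partial V}{\partial y}=-\frac{z+V(\alpha+\beta+2y)}H<0.
\]
The last inequality holds because $V\ge0$, with $V>0$ when $z=0$. The derivative in $\beta$ is positive by symmetry. Hence $\delta$ is strongly monotone on this region.

\section{The Optimal Distance}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{apx:main}

We first bound the number of clusterings with given sizes.

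\begin{lemma}\label{lem:orbit}
If $A$ is nontrivial, then $M_A\ge3$ and $M_A\ge N/m_A$. If also $m_A\ge2$ and $k_A\ge3$, then $M_A\ge2N/m_A$.
\end{lemma}
\begin{proof}
By symmetry, every pair lies in the same number $\lambda\ge1$ of clusterings with sizes $S(A)$. Double counting gives $M_Am_A=\lambda N$. These clusterings cover all pairs, so $M_A\ge3$ by Lemma~\ref{lem:cover}.

Suppose $\lambda=1$ and take $e\in A$. A permutation of the $n-2$ elements outside $e$ maps $A$ to a clustering with the same sizes that contains $e$. So every such permutation fixes $A$. If one of these elements lies in the cluster of $e$, then all do, and $k_A=1$. Otherwise they are all singletons, so $m_A=1$, or they form one cluster, so $k_A=2$. Hence $\lambda\ge2$ when $m_A\ge2$ and $k_A\ge3$.
\end{proof}

In the first case of \eqref{eq:Q} we have $Q=1+\frac12\big(\frac{N_{01}}{N-m_A}-\frac{N_{11}}{m_A}\big)\in[\frac12,\frac32]$. In the second case $A$ is nontrivial, because $A\neq B$, so $1<Q\le\frac32$ by Lemma~\ref{lem:orbit}. Thus $0\le Q\le\frac32$ everywhere. The index $\delta^*$ is symmetric and vanishes exactly when $A=B$.

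\paragraph{Constant baseline.}
Let $A$ be nontrivial and $B\sim\mathcal C(s)$. If $m_B\notin\{0,m_A\}$, then $\E[Q(A,B)]=1$ by \eqref{eq:mean}. If $s=S(A)$, then $Q$ equals $0$ with probability $1/M_A$ and $M_A/(M_A-1)$ otherwise, so its mean is $1$. In the remaining cases $Q=1$. Hence $Q$ and $\delta^*$ have constant baseline $1$.

\paragraph{Strict inequalities are preserved.}
Every value of $\delta$ is a fraction with denominator at most $N^2$. So a strict triangle inequality for $\delta$, or a test passed by $\delta$, has a margin of at least $N^{-6}$. Adding $\varepsilon Q$ reduces this margin by at most $\frac32\varepsilon<N^{-6}$. It remains to examine $Q$ on the tight triangles and the tied tests of $\delta$.

\paragraph{Tight triangles.}
Let $A,B,C$ be distinct and satisfy (T1) or (T2). We show that $Q(A,C)\le Q(A,B)+Q(B,C)$. Under (T1), the left side is at most $\frac32$ and the right side is at least $2$.

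Under (T2), put $a=m_A=m_C$ and $b=m_B$. Then $0<a<b\le2a\le N$ and $|A\cap B|+|C\cap B|=b$. Therefore
\[
Q(A,B)+Q(B,C)=2-\frac{b(N-2a)}{2a(N-a)}\ge2-\frac{N-2a}{N-a}=\frac N{N-a}
\ge\frac{M_A}{M_A-1}\ge Q(A,C),
\]
where we used $M_A\ge N/a$. So $\delta^*$ is a distance.

\paragraph{Tied tests.}
Let $\delta$ tie $(A,B,B')$, and put $a=m_A$, $b=m_B$, $b'=m_{B'}$. By Theorem~\ref{thm:ties}, $A\cap B'=\emptyset$ and $b'\ge a$. Since $B'$ is an improvement of $B$, it follows that $A\cap B=\emptyset$ and $B'\subsetneq B$. So $b>b'$, and
\[
Q(A,B)=1+\frac b{2(N-a)}.
\]
If $b'>a$, then $Q(A,B')=1+\frac{b'}{2(N-a)}$ is smaller. If $b'=a$ and $S(B')\ne S(A)$, then $Q(A,B')=1$ is smaller. In both cases $\delta^*$ passes the test.

In the remaining case $S(B')=S(A)$, and $Q(A,B)-Q(A,B')$ has the sign of
\[
\Delta=b(M_A-1)-2(N-a).
\]
Suppose $a\ge2$. We have $k_B\ge2$ because $A\cap B=\emptyset$. Since $B'$ strictly refines $B$, this gives $k_A=k_{B'}\ge3$. By Lemma~\ref{lem:orbit}, $b(M_A-1)>a(M_A-1)\ge2N-a$, so $\Delta>0$.

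Suppose $a=1$. Then $M_A=N$ and $\Delta=(b-2)(N-1)$. This is positive unless $b=2$, when it is zero. Finally, the tests with $a=b'=1$, $b=2$ and $A\cap B=\emptyset$ are exactly the exceptional ones. So $\delta^*$ ties those and passes all others. \qed

\subsection{Proof of Corollary~\ref{cor:move}}\label{apx:move}

For fixed $n$ there are finitely many inequalities, so a small enough perturbation of $\delta^*$ preserves all the strict ones. By Appendix~\ref{apx:main}, a triangle of distinct clusterings that is tight for $\delta^*$ is also tight for $\delta$. It therefore satisfies (T1) or (T2). Let $\tau>0$ be sufficiently small.

For (a), subtract $\tau$ from $\delta^*(A,B)$ whenever $A\ne B$ and $m_A=m_B=1$. All exceptional tests are now passed. The baseline changes only for these sizes, and by less than $\tau$. A changed value could be a short side of a tight triangle only under (T1) with $m_A=m_B=m_C=1$. But such a triangle is equilateral, so it is not tight.

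For (b), add $\tau(1-NN_{11}/2)$ to $\delta^*(A,B)$ whenever $\{m_A,m_B\}=\{1,2\}$. This term has mean zero by \eqref{eq:mean}. In each exceptional test it raises $d(A,B)$ by $\tau$ and leaves $d(A,B')$ unchanged. The only tight triangles that it affects are those of type (T2) with $m_A=1$, namely $(\{f\},\{f,g\},\{g\})$. There the violation is $\tau(N-2)$, which is at most $\eta$ for small $\tau$. \qed

\section{Further Analysis of Pair-counting Indices}\label{apx:pair}

We prove Theorem~\ref{thm:pair}. Fix $n\ge6$, and describe cluster sizes by listing only those larger than one. Sizes $[3]$ and $[2,2,2]$ give three intra-cluster pairs, while $[4]$ and $[3,3]$ give six. Put
\[
u(x)=d(x,3-x,3-x,N-6+x),\qquad v(x)=d(x,3-x,6-x,N-9+x).
\]
Let $\ell_u$ and $\ell_v$ be the affine functions that agree with $u$ and $v$ at $x=0$ and $x=1$. We claim that
\begin{equation}\label{eq:forced}
v(0)\le u(0)=\frac N{N-3}.
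\end{equation}

\paragraph{Determining $u(0)$.}
Let $A$ have sizes $[3]$. For random $B$ with sizes $[2,2,2]$, we have $N_{11}\le1$ and $\E N_{11}=9/N$. So the constant baseline gives $\ell_u(9/N)=1$. For random $B$ with sizes $[3]$, the mean is the same and $N_{11}\in\{0,1,3\}$, where the value $3$ has positive probability. The baseline now forces $\ell_u(3)=u(3)=0$. Hence $u(0)=N/(N-3)$.

\paragraph{Showing that $v$ is affine.}
Let $A$ have sizes $[2,2,2]$, and let $B$ be random with sizes $[4]$ or $[3,3]$. In both cases $N_{11}\le2$ and $\E N_{11}=18/N$, so
\[
1=\ell_v(18/N)+\big(v(2)-\ell_v(2)\big)\,\mathbf P(N_{11}=2).
\]
Here $\mathbf P(N_{11}=2)=\E\binom{N_{11}}2=3r/R$. In this formula, $R$ counts all unordered couples of disjoint pairs, and $r$ counts those contained in $B$. We have $r=3$ for $[4]$ and $r=9$ for $[3,3]$. The two probabilities differ, so $v(2)=\ell_v(2)$ and $\ell_v(18/N)=1$.

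Next, let $A$ have sizes $[3]$ and let $B$ be random with sizes $[3,3]$. Then $N_{11}\in\{0,1,3\}$, and the value $3$ has positive probability. As before, $v(3)=\ell_v(3)$.

\paragraph{Applying the triangle inequality.}
Let $T$ and $T'$ be the clusterings whose only non-singleton clusters are $\{1,3,5\}$ and $\{2,4,6\}$, respectively. The triangle inequality for $T$, $T\cup T'$, $T'$ gives $u(0)\le2v(3)$. Hence
\[
1=\ell_v(18/N)=\Big(1-\frac6N\Big)v(0)+\frac6N\,v(3)\ge\Big(1-\frac6N\Big)v(0)+\frac3{N-3},
\]
which proves \eqref{eq:forced}.

\paragraph{Conclusion.}
For (i), let $A$ have non-singleton clusters $\{1,2\},\{3,4\},\{5,6\}$. The test $(A,T\cup T',T)$ is not exceptional, and $d(A,T\cup T')=v(0)\le u(0)=d(A,T)$.

For (ii), inequality \eqref{eq:forced} with $n=7$ gives $d(0,3,6,12)\le21/18=7/6$. For $n=4$ and $m_A=m_B=1$, the constant baseline gives $\frac56\,d(0,1,1,4)=1$. By scale invariance, $d(0,3,3,12)=d(0,1,1,4)=6/5$. \qed

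\end{document}
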